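\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Fl}{\mathcal{F}_{\rm loc}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sc A short proof of the measure representation for optimal design problems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Barroso and Zappale on the representation by measures of relaxed optimal design energies with perimeter penalization, for $1\le p\le q<\frac{Np}{N-1}$ and without coercivity. The gap between the exponents is bridged by one weighted inequality and Fubini's theorem. The resulting patching principle yields the weak representation, the strong representation and the formula for convex densities.
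\end{abstract}

\section{Introduction}

In a two-phase optimal design problem one looks for the least energetic arrangement of two materials in a bounded open set $\Omega\subset\Rb^N$. Minimizing sequences tend to mix the phases ever more finely. Ambrosio and Buttazzo \cite{AB} and Kohn and Lin \cite{KL} ruled this out by charging for the area of the interface, and Carita and Zappale \cite{CZ} computed the relaxation of such an energy under linear growth.

Barroso and Zappale \cite{BZ} considered densities whose growth exponent $q$ may exceed the integrability exponent $p$ of the deformations. Let
\begin{equation}\label{pq}
1\le p\le q<\frac{Np}{N-1}\qquad(1\le p\le q<+\infty\ \text{ if }N=1),
\end{equation}
and let $f(b,\xi):=bW_1(\xi)+(1-b)W_2(\xi)$, where $W_1,W_2:\Rb^{d\times N}\to\Rb$ are continuous and
\begin{equation}\label{growth}
0\le W_i(\xi)\le\beta(1+|\xi|^q)\qquad\text{for all }\xi\in\Rb^{d\times N}.
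\end{equation}
The energy of a design $\chi$ and a deformation $u$ in an open set $A\subset\Omega$ is
\[
F(\chi,u;A):=\int_Af(\chi,\nabla u)\,dx+|D\chi|(A).
\]
For $p>1$, $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,p}(\Omega;\Rb^d)$, its relaxation is
\begin{align*}
\Fc(\chi,u;A):=\inf\Big\{\liminf_{n\to+\infty}F(\chi_n,u_n;A):\ &u_n\in W^{1,q}(A;\Rb^d),\ u_n\rightharpoonup u\text{ in }W^{1,p}(A;\Rb^d),\\
&\chi_n\wsto\chi\text{ in }BV(A;\{0,1\})\Big\}.
\end{align*}
Requiring $u_n\in W^{1,q}_{\rm loc}$ instead of $u_n\in W^{1,q}$ defines $\Fl(\chi,u;A)$. For $p=1$ we take $u\in BV(\Omega;\Rb^d)$ and ask that $u_n\wsto u$ in $BV(A;\Rb^d)$. This gives the functionals called $\Fc_1$ and $\Fc_{1,{\rm loc}}$ in \cite{BZ}, which we still denote by $\Fc$ and $\Fl$.

The main results of \cite{BZ}, Theorems 4.1 and 4.3 there, say that $\Fc$ is weakly represented by a measure, that $\Fl$ is strongly represented by one, and that, for convex densities and $p>1$, $\Fl$ exceeds $F$ by a singular measure. Our purpose is to prove these statements from textbook facts alone.

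For energies that do not involve $\chi$, the measure representations are due to Fonseca and Mal\'y \cite{FMy}, and to Soneji \cite{S} when $p=1$. The bulk density was identified by Bouchitt\'e, Fonseca and Mal\'y \cite{BFM} and, for convex integrands depending on $x$, by Acerbi, Bouchitt\'e and Fonseca \cite{ABF}. Subadditivity can fail at $q=\frac{Np}{N-1}$, see \cite{ADM}. The argument in \cite{BZ} imports the gluing lemmas of \cite{FMy,S} and the main theorem of \cite{ABF}. The sequel \cite{BZ2} gives conditions under which the singular measure vanishes, but does not reprove the general theorems.

The basic difficulty is to join two functions, controlled only in $W^{1,p}$, across a layer on which the $W^{1,q}$ norm must be small. Fonseca and Mal\'y do this by averaging over balls whose radius $\delta(x)$ vanishes at the faces of the layer. They bound the resulting operator $T$ by maximal quantities attached to the faces, and then select faces at which these quantities are controlled. Later variants use an extension of Gagliardo type \cite{CKP} or Whitney coverings \cite{GK}. We keep the operator of \cite{FMy}, but replace its analysis by the inequality
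\[
\|Tg\|_{L^q}^p\le C\int g^p\,\delta^{-\gamma}\,dx,\qquad \gamma:=N\Big(1-\frac pq\Big),
\]
which is a direct consequence of the inequalities of Jensen and Minkowski. The upper bound in \eqref{pq} says exactly that $\gamma<1$. The weight is therefore integrable with respect to the position of the layer, and Fubini's theorem produces a good layer. No maximal function, dyadic decomposition or trace is needed, and $p=1$ is not a separate case.

The rest of the proof is shortened in two ways. First, we work with one almost optimal sequence. It supplies the $W^{1,p}$ bounds, so there is no need for a coercive perturbation or for attainment of the infimum. Second, our estimate scales correctly on small balls. The convex case thus follows from the same patching principle as the other assertions, without recourse to \cite{ABF}.

Several ingredients besides $T$ are borrowed. Averaging over the position of a layer is De Giorgi's idea. Joining sets by means of the coarea formula is standard for partition problems, see \cite{ABr}. Limits of energy measures and exhaustion by annuli are used in \cite{FMy,BZ}, and replacement on a Vitali family of balls is familiar from \cite{BFM,BFMa}.

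Section 2 contains the notation and the classical facts we use. The weighted inequality and the patching principle are established in Section 3, and the representation theorems in Section 4.

\section{Preliminaries}

We assume \eqref{pq} and \eqref{growth} throughout, so that $0\le\gamma<1$. The pair $(\chi,u)$ is fixed, and we write $\Fc(A)$ and $\Fl(A)$ for the relaxed energies. In addition:
\begin{itemize}
\item $|E|$ is the Lebesgue measure of $E$, and $B(x,r)$ is an open ball;
\item $e(v):=1+|v|+|\nabla v|$, so that $1\le e(v)^p\le e(v)^q$ and $f(b,\nabla v)\le\beta e(v)^q$;
\item $C$ denotes constants depending only on $N,p,q,\beta$.
\end{itemize}

A \emph{competitor} on a bounded open set $A$ is a pair $w=(\zeta,v)$ with $\zeta\in BV(A;\{0,1\})$ and $v\in W^{1,p}(A;\Rb^d)\cap W^{1,q}_{\rm loc}(A;\Rb^d)$. We regard $F(w;\cdot)$ as a Borel measure on $A$. A sequence of competitors $w_n=(\chi_n,u_n)$ is \emph{admissible} on $A\subset\Omega$ if
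\begin{equation}\label{adm}
\sup_n\int_Ae(u_n)^p\,dx<+\infty\qquad\text{and}\qquad w_n\to(\chi,u)\ \text{ in }L^1(A).
\end{equation}
By Rellich's theorem, $u_n\to u$ in $L^p_{\rm loc}(A)$ along such a sequence.

The number $\Fl(A)$ is the infimum of $\liminf_nF(w_n;A)$ over admissible sequences, and $\Fc(A)$ is the infimum over those with $u_n\in W^{1,q}(A;\Rb^d)$. Indeed, weak $*$ convergence in $BV$ means boundedness together with $L^1$ convergence, and a bound on the energy bounds $\chi_n$ in $BV$. For $p>1$, weak convergence in $W^{1,p}(A)$ is equivalent to boundedness together with $L^1(A)$ convergence, by reflexivity, Rellich's theorem and H\"older's inequality.

We use the following classical facts, for which we refer to \cite{AFP,Z}.
\begin{itemize}
\item[(a)] A bounded sequence of non-negative measures on $\overline\Omega$ has a weakly $*$ convergent subsequence. Along it the total masses converge, and the mass is lower semicontinuous on open sets and upper semicontinuous on compact sets.
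\item[(b)] If $h\in BV(S;[0,1])$, then $|Dh|(S)=\int_0^1|D\mathbf 1_{\{h>s\}}|(S)\,ds$.
\item[(c)] Composition with a bi-Lipschitz homeomorphism preserves $W^{1,q}$ and obeys the chain rule. Two Sobolev functions have the same gradient a.e.\ on the set where they agree.
\item[(d)] If $u\in W^{1,p}(\Omega;\Rb^d)$ and $P_x(y):=u(x)+\nabla u(x)(y-x)$, then for a.e.\ $x$ one has $\int_{B(x,r)}|u-P_x|^p\,dy=o(r^{N+p})$ as $r\to0$.
\item[(e)] If $\sigma$ is a finite measure, then $\sigma(\overline B(x,r))/|B(x,r)|$ tends a.e.\ to the density of the absolutely continuous part of $\sigma$. This density is zero for $\sigma=|D\chi|$.
\end{itemize}

\begin{definition}
Let $\Gc$ be a function of the open subsets of $\Omega$. A non-negative Radon measure $\mu$ on $\overline\Omega$ \emph{weakly represents} $\Gc$ if $\mu(A)\le\Gc(A)\le\mu(\overline A)$ for every open $A\subset\Omega$. A measure $\lambda$ on $\Omega$ \emph{strongly represents} $\Gc$ if $\lambda(A)=\Gc(A)$ for every such $A$.
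\end{definition}

\section{Auxiliary Results}

We begin with the averaging operator of \cite{FMy}.

\begin{lemma}\label{average}
Let $\delta:\Rb^N\to[0,+\infty)$ be $\frac12$-Lipschitz, with $L:=\{\delta>0\}$ bounded, and put
\[
Tg(x):=\frac1{|B(0,1)|}\int_{B(0,1)}g(x+\delta(x)y)\,dy.
\]
\begin{itemize}
\item[i)] For every measurable $g\ge0$ on $L$, $\displaystyle\|Tg\|_{L^q(L)}^p\le C\int_Lg^p\delta^{-\gamma}\,dx$.
\item[ii)] If $S\supset\overline L$ is open and $v\in W^{1,q}_{\rm loc}(S;\Rb^d)$, then $Tv\in W^{1,q}_{\rm loc}(S;\Rb^d)$, $Tv=v$ on $S\setminus L$, and $e(Tv)\le\frac32T(e(v))$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $|y-x|<\delta(x)$, then $\frac12\delta(x)\le\delta(y)\le\frac32\delta(x)$, and in particular $y\in L$. Jensen's inequality therefore gives
\[
(Tg(x))^p\le C\int_L\mathbf 1_{B(y,2\delta(y))}(x)\,\delta(y)^{-N}g(y)^p\,dy\qquad\text{for }x\in L.
\]
Take the $L^{q/p}$ norm in $x$ and apply Minkowski's integral inequality. The indicator function has norm $C\delta(y)^{Np/q}$, and $Np/q-N=-\gamma$.

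ii) For $|y|<1$, the map $\Phi_y(x):=x+\delta(x)y$ differs from the identity by a $\frac12$-Lipschitz map. Hence it is a bi-Lipschitz homeomorphism of $\Rb^N$, with constants independent of $y$. It fixes every point outside $L$, so it maps each open set $V$ with $L\subset V\subset\subset S$ onto itself. By (c), the functions $v\circ\Phi_y$ are bounded in $W^{1,q}(V;\Rb^d)$ and satisfy $e(v\circ\Phi_y)\le\frac32e(v)\circ\Phi_y$. It remains to average in $y$; by Fubini's theorem, this commutes with taking weak derivatives.
\end{proof}

A \emph{shell} of width $\ell>0$ is a bounded set $S=\{a<\rho<a+\ell\}$, where $\rho:\Rb^N\to\Rb$ is $1$-Lipschitz. Given competitors $w_0=(\zeta_0,v_0)$ and $w_1=(\zeta_1,v_1)$ on $S$, and $0<\e<\ell/3$, set
\begin{equation}\label{cost}
c_\e:=\bigg(\frac{\e^{1-\gamma}}{\ell}\int_S\Big(e(v_0)^p+e(v_1)^p+\frac{|v_0-v_1|^p}{\e^p}\Big)dx\bigg)^{q/p}+\frac1\e\int_S|\zeta_0-\zeta_1|\,dx,
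\end{equation}
and let $c(w_0,w_1;S):=\inf_{0<\e<\ell/3}c_\e$. If $w_n$ and $w'_k$ are admissible on open sets containing $\overline S$, then
\begin{equation}\label{costzero}
c(w_n,w'_k;S)\to0\qquad\text{as }n,k\to+\infty.
\end{equation}
Indeed, for fixed $\e$ we have $\limsup_{n,k}c_\e\le(M\e^{1-\gamma})^{q/p}$, where $M$ does not depend on $\e$.

\begin{lemma}\label{join}
Let $S$, $w_0$, $w_1$ and $\e$ be as above. There are $t\in[a+\frac\ell3,a+\frac{2\ell}3]$ and a competitor $w=(\zeta,v)$ on $S$, equal to $w_0$ where $\rho\le t-\e$ and to $w_1$ where $\rho\ge t+\e$, such that, with $L:=\{|\rho-t|<\e\}$,
\[
\int_Le(v)^q\,dx\le Cc_\e,\qquad F(w;S)\le F(w_0;S)+F(w_1;S)+Cc_\e.
\]
\end{lemma}

\begin{proof}
Put $g:=e(v_0)+e(v_1)+|v_0-v_1|/\e$. For $t\in I:=[a+\frac\ell3,a+\frac{2\ell}3]$ let
\[
\delta_t:=\tfrac12(\e-|\rho-t|)^+,\qquad L_t:=\{\delta_t>0\}\subset\subset S.
\]
By Fubini's theorem, and because $\gamma<1$,
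\[
\int_I\int_{L_t}g^p\delta_t^{-\gamma}\,dx\,dt\le2\int_0^\e\Big(\frac s2\Big)^{-\gamma}ds\int_Sg^p\,dx=C\e^{1-\gamma}\int_Sg^p\,dx.
\]
Fix $t\in I$ for which the inner integral on the left is at most its mean over $I$. Write $L=L_t$, and let $T$ be the operator associated with $\delta_t$. We interpolate both components, setting
\[
\psi:=\min\Big\{1,\frac{(\rho-t+\e)^+}{2\e}\Big\},\qquad (h,z):=(1-\psi)w_0+\psi w_1.
\]

The deformation is $v:=Tz$. Since $e(z)\le g$, Lemma \ref{average} gives
\[
\int_Le(v)^q\,dx\le C\int_L(Tg)^q\,dx\le C\Big(\frac{\e^{1-\gamma}}\ell\int_Sg^p\,dx\Big)^{q/p}\le Cc_\e.
\]
The design is $\zeta:=\mathbf 1_{\{h>s\}}$, where $s\in(0,1)$ is chosen by (b) so that
\[
|D\zeta|(S)\le|Dh|(S)\le|D\zeta_0|(S)+|D\zeta_1|(S)+\frac1\e\int_S|\zeta_0-\zeta_1|\,dx.
\]
Outside $L$ the function $\psi$ equals $0$ or $1$, and $(\zeta,v)$ accordingly equals $w_0$ or $w_1$. On $L$ we have $f(\zeta,\nabla v)\le\beta e(v)^q$. The energy bound follows.
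\end{proof}

We shall need to perform many such joinings at once.

\begin{definition}
A \emph{patchwork} on an open set $A\subset\Omega$ is a locally finite cover of $A$ by open sets $A_i\subset A$, each carrying a competitor $w_i=(\zeta_i,v_i)$, with two properties. No point lies in three of the sets. Any two sets that meet can be ordered as $A_i,A_j$ so that $A_i\cap A_j$ is a shell $\{a<\rho<a+\ell\}$, with $A_i\subset\{\rho<a+\ell\}$ and $A_j\subset\{\rho>a\}$. The \emph{energy}, \emph{size}, \emph{error} and \emph{cost} of the patchwork are, respectively,
\[
\sum_iF(w_i;A_i),\quad\sum_i\int_{A_i}e(v_i)^p\,dx,\quad\sum_i\|w_i-(\chi,u)\|_{L^1(A_i)},\quad\sum_{\rm overlaps}c(w_i,w_j;A_i\cap A_j).
\]
\end{definition}

\begin{proposition}\label{patch}
Consider a sequence of patchworks on $A$ with energies $E_n$. If their sizes are bounded and their errors and costs tend to zero, then $\Fl(A)\le\liminf_nE_n$. If, moreover, each patchwork is finite and has $v_i\in W^{1,q}(A_i;\Rb^d)$ for all $i$, then $\Fc(A)\le\liminf_nE_n$.
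\end{proposition}

\begin{proof}
We may assume that $E_n$ has a finite limit. Choose an $\e$ for each overlap of the $n$th patchwork in such a way that the sum $\kappa_n$ of the numbers $c_\e$ tends to zero. Define $(\chi_n,u_n)$ by Lemma \ref{join} on each overlap, and as $w_i$ at the points which belong only to $A_i$. Since the cover is locally finite and the layers $L$ stay away from the levels $a$ and $a+\ell$, the new pair equals $w_i$ in a whole neighbourhood of any such point. Thus $\chi_n\in BV_{\rm loc}$ and $u_n\in W^{1,q}_{\rm loc}$. If $\Lambda_n$ is the union of the layers, summation gives
\[
F(\chi_n,u_n;A)\le E_n+C\kappa_n,\qquad|\Lambda_n|\le\int_{\Lambda_n}e(u_n)^q\,dx\le C\kappa_n.
\]
At a.e.\ point outside $\Lambda_n$, the triple $(\chi_n,u_n,\nabla u_n)$ agrees with one of the triples $(\zeta_i,v_i,\nabla v_i)$. So $\int_Ae(u_n)^p\,dx$ is at most the size plus $C\kappa_n$, and the $L^1(A)$ distance from $(\chi_n,u_n)$ to $(\chi,u)$ is at most the error plus $C\kappa_n+\int_{\Lambda_n}|u|\,dx$. Hence $(\chi_n,u_n)$ is admissible. Under the additional hypothesis, $\int_Ae(u_n)^q\,dx$ is finite as well.
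\end{proof}

\section{Main Results}

Let $\Gc$ be either $\Fc$ or $\Fl$, and suppose that $\Gc(\Omega)<+\infty$. Given $\eta\in(0,1)$, choose a sequence $w_n=(\chi_n,u_n)$ which is admissible for $\Gc(\Omega)$ and has $\lim_nF(w_n;\Omega)\le\Gc(\Omega)+\eta$. After passing to a subsequence, the measures $F(w_n;\cdot)$ and $e(u_n)^p\,dx$ converge weakly $*$ on $\overline\Omega$ to finite measures $m=m_\eta$ and $\sigma$. By (a),
\begin{equation}\label{mass}
m(\overline\Omega)\le\Gc(\Omega)+\eta
\end{equation}
and, for every open $A\subset\Omega$,
\begin{equation}\label{usc}
\limsup_{n\to+\infty}F(w_n;A)\le m(\overline A),\qquad\limsup_{n\to+\infty}\int_Ae(u_n)^p\,dx\le\sigma(\overline A).
\end{equation}
This notation is used in both proofs below.

\begin{theorem}\label{weak}
Assume \eqref{pq} and \eqref{growth}, and let $\Gc$ be $\Fc$ or $\Fl$. If $\Gc(\Omega)<+\infty$, then $\Gc$ is weakly represented by a finite non-negative Radon measure $\mu$ on $\overline\Omega$.
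\end{theorem}

\begin{proof}
Let $A\subset\Omega$ be open, let $\rho:={\rm dist}(\cdot,\Rb^N\setminus A)$, and let $w'_n$ be admissible for $\Gc(A)$. For $s>0$, place $w_n$ on $\Omega\cap\{\rho<2s\}$ and $w'_n$ on $\{\rho>s\}$. These patchworks on $\Omega$ have bounded size and vanishing error, and their cost tends to zero by \eqref{costzero}. Proposition \ref{patch} and \eqref{usc} give
\[
\Gc(\Omega)\le m(\overline\Omega\cap\{\rho\le2s\})+\liminf_{n\to+\infty}F(w'_n;A).
\]
Letting $s\to0$ and taking the infimum over $w'_n$, we find $\Gc(\Omega)\le m(\overline\Omega\setminus A)+\Gc(A)$. Together with \eqref{mass}, this proves the first of the inequalities
\begin{equation}\label{almost}
m_\eta(A)-\eta\le\Gc(A)\le m_\eta(\overline A).
\end{equation}
The second follows from \eqref{usc}, since $w_n$ is admissible for $\Gc(A)$. By (a) and \eqref{almost}, any weak $*$ limit $\mu$ of $m_\eta$ along a sequence $\eta\to0$ satisfies $\mu(A)\le\Gc(A)\le\mu(\overline A)$.
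\end{proof}

\begin{theorem}\label{strong}
Assume \eqref{pq} and \eqref{growth}. If $\Fl(\Omega)<+\infty$, then $\Fl$ is strongly represented by a finite non-negative Radon measure $\lambda$ on $\Omega$.

If, in addition, $p>1$ and $W_1,W_2$ are convex, then there is a non-negative Radon measure $\nu^s$, singular with respect to the Lebesgue measure, such that for every open $A\subset\Omega$
\[
\Fl(\chi,u;A)=\int_Af(\chi,\nabla u)\,dx+|D\chi|(A)+\nu^s(A).
\]
\end{theorem}

\begin{proof}
Take $\Gc=\Fl$, and let $\lambda$ be the restriction to $\Omega$ of the measure $\mu$ of Theorem \ref{weak}.

\smallskip
\emph{Step 1: $\Fl(A)\le m(A)$ for every open $A\subset\Omega$.}
We use later and later terms of $w_n$ as we approach $\partial A$. Let $\rho:={\rm dist}(\cdot,\Rb^N\setminus A)$, fix $k\ge1$, and cover $A$ by
\[
A_k:=\Big\{\rho>\frac1{k+2}\Big\},\qquad A_h:=\Big\{\frac1{h+2}<\rho<\frac1h\Big\}\quad(h>k).
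\]
Only consecutive sets meet, and they do so in the shells $S_h:=\{\frac1{h+2}<\rho<\frac1{h+1}\}\subset\subset A$. By \eqref{adm}, \eqref{costzero} and \eqref{usc}, we can choose an increasing sequence of indices $n_h$, $h\ge k$, such that
\begin{gather*}
F(w_{n_h};A_h)\le m(\overline{A_h})+2^{-h},\qquad\int_{A_h}e(u_{n_h})^p\,dx\le\sigma(\overline{A_h})+2^{-h},\\
\|w_{n_h}-(\chi,u)\|_{L^1(A_h)}\le2^{-h},\qquad c(w_{n_h},w_{n_{h+1}};S_h)\le2^{-h}.
\end{gather*}
Place $w_{n_h}$ on $A_h$. The closures $\overline{A_h}$ lie in $A$, and no point belongs to more than three of them. This patchwork therefore has size at most $3\sigma(A)+1$, error and cost at most $2^{1-k}$, and energy at most
\[
m(A)+3m(\{0<\rho<1/k\})+2^{1-k}.
\]
The claim follows from Proposition \ref{patch} as $k\to+\infty$.

\smallskip
\emph{Step 2: $\lambda$ represents $\Fl$.}
For open $V\subset\subset A$, \eqref{almost} and Theorem \ref{weak} give
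\[
m(V)\le\Fl(V)+\eta\le\mu(\overline V)+\eta\le\lambda(A)+\eta.
\]
Taking the supremum over $V$ and using Step 1, we obtain
\begin{equation}\label{sandwich}
\lambda(A)\le\Fl(A)\le m(A)\le\lambda(A)+\eta.
\end{equation}
As $\eta$ is arbitrary, the first assertion is proved.

\smallskip
\emph{Step 3: the lower bound in the convex case.}
From now on $p>1$ and $W_1,W_2$ are convex. Let $(\chi'_n,u'_n)$ be admissible on $A$. Passing to a subsequence, we may assume that the lower limit of the energies is a limit and that $\sum_n\|\chi'_n-\chi\|_{L^1(A)}<+\infty$. The sets $Z_k:=\{\chi'_n=\chi\text{ for all }n\ge k\}$ then increase to a set of full measure in $A$. The functional $v\mapsto\int_{Z_k}f(\chi,\nabla v)\,dx$ is convex and, by Fatou's lemma, strongly lower semicontinuous on $W^{1,p}(A;\Rb^d)$, so it is weakly lower semicontinuous. Using also the lower semicontinuity of the total variation, and letting $k\to+\infty$, we get $\lim_nF(\chi'_n,u'_n;A)\ge F(\chi,u;A)$.

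Hence $f(\chi,\nabla u)\in L^1(\Omega)$, and $\nu^s:=\lambda-F(\chi,u;\cdot)$ is a non-negative measure. To see that it is singular, it suffices to show that the absolutely continuous part $\lambda^a$ of $\lambda$ satisfies
\begin{equation}\label{goal}
\lambda^a(\Omega)\le\int_\Omega f(\chi,\nabla u)\,dx.
\end{equation}

\smallskip
\emph{Step 4: proof of \eqref{goal}.}
We replace $u_n$ by affine maps on most of $\Omega$. By (d), (e) and Lebesgue's differentiation theorem applied to $\chi$, $f(\chi,\nabla u)$ and $e(u)^p$, the following hold for a.e.\ $x\in\Omega$, with $B=B(x,r)$ and $r\to0$:
\begin{gather*}
\int_B|u-P_x|^p\,dy=o(r^{N+p}),\qquad\sigma(\overline B)=O(r^N),\\
F(\chi,P_x;B)=\int_Bf(\chi,\nabla u)\,dy+o(r^N),\qquad\int_Be(P_x)^p\,dy=\int_Be(u)^p\,dy+o(r^N).
\end{gather*}
Fix $\theta\in(0,1)$ and consider the shell $S_B:=\{y:(1-\theta)r<|y-x|<r\}$, of width $\theta r$. Choosing $\e=sr$ in \eqref{cost}, with $0<s<\theta/3$, we obtain, whenever $\overline B\subset\Omega$,
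\[
\limsup_{n\to+\infty}c(w_n,(\chi,P_x);S_B)\le\bigg(\frac{s^{1-\gamma}}{\theta r^\gamma}\Big(\sigma(\overline B)+\int_Be(P_x)^p\,dy+\int_B\frac{|u-P_x|^p}{(sr)^p}\,dy\Big)\bigg)^{q/p}.
\]
Since $(N-\gamma)q/p=N$, the right-hand side is at most $(M_xs^{1-\gamma}/\theta)^{q/p}r^N+o(r^N)$, where $M_x$ does not depend on $s$. As $s$ is arbitrary, the left-hand side is $o(r^N)$. Thus, for a.e.\ $x$, every sufficiently small ball $B\subset\subset\Omega$ centred at $x$ satisfies
\begin{gather*}
\limsup_{n\to+\infty}c(w_n,(\chi,P_x);S_B)<\theta|B|,\qquad\int_B|u-P_x|\,dy\le\theta|B|,\\
F(\chi,P_x;B)\le\int_Bf(\chi,\nabla u)\,dy+\theta|B|,\qquad\int_Be(P_x)^p\,dy\le\int_Be(u)^p\,dy+|B|.
\end{gather*}

Vitali's covering theorem provides finitely many such balls $B_i=B(x_i,r_i)$, with disjoint closures, such that $|\Omega\setminus\bigcup_iB_i|<\theta$. Let $G_\theta:=\bigcup_iB(x_i,(1-\theta)r_i)$, so that $|\Omega\setminus G_\theta|\to0$ as $\theta\to0$. Place $(\chi,P_{x_i})$ on $B_i$ and $w_n$ on $\Omega\setminus\overline{G_\theta}$. For $n=n(\theta)$ large enough, this patchwork has size bounded independently of $\theta$, error and cost at most $\theta(|\Omega|+1)$, and energy at most
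\[
\int_\Omega f(\chi,\nabla u)\,dx+m(\overline\Omega\setminus G_\theta)+\theta(|\Omega|+1).
\]
By \eqref{mass} and \eqref{sandwich},
\[
m(\overline\Omega\setminus G_\theta)=m(\overline\Omega)-m(G_\theta)\le\lambda(\Omega)+\eta-\lambda^a(G_\theta),
\]
and $\lambda^a(G_\theta)\to\lambda^a(\Omega)$ by absolute continuity. Proposition \ref{patch}, applied along a sequence $\theta\to0$, now yields
\[
\lambda(\Omega)=\Fl(\Omega)\le\int_\Omega f(\chi,\nabla u)\,dx+\lambda(\Omega)+\eta-\lambda^a(\Omega).
\]
Cancelling $\lambda(\Omega)$ and letting $\eta\to0$ gives \eqref{goal}.
\end{proof}

\begin{remark}
The hypothesis $\Fl(\Omega)<+\infty$ is left implicit in \cite[Theorem 4.3]{BZ}, whose proof starts from the weak representation theorem. It is necessary for the existence of a finite representing measure, and it is not automatic: if $p<q$, $W_1=W_2=|\cdot|^q$ and $\nabla u\notin L^q(\Omega)$, then $\Fl(\Omega)=+\infty$. Both theorems can also be applied with $\Omega$ replaced by any open subset on which the relaxed energy is finite.
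\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} E. Acerbi, G. Bouchitt\'e and I. Fonseca, \emph{Relaxation of convex functionals: the gap problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 359--390.

\bibitem{ADM} E. Acerbi and G. Dal Maso, \emph{New lower semicontinuity results for polyconvex integrals}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 329--371.

\bibitem{ABr} L. Ambrosio and A. Braides, \emph{Functionals defined on partitions in sets of finite perimeter I}, J. Math. Pures Appl. \textbf{69} (1990), 285--305.

\bibitem{AB} L. Ambrosio and G. Buttazzo, \emph{An optimal design problem with perimeter penalization}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 55--69.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

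\bibitem{BZ} A. C. Barroso and E. Zappale, \emph{Relaxation for optimal design problems with non-standard growth}, arXiv:1712.03657.

\bibitem{BZ2} A. C. Barroso and E. Zappale, \emph{An optimal design problem with non-standard growth and no concentration effects}, arXiv:2007.01863.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and J. Mal\'y, \emph{The effective bulk energy of the relaxed energy of multiple integrals below the growth exponent}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 463--479.

\bibitem{BFMa} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, \emph{A global method for relaxation}, Arch. Rational Mech. Anal. \textbf{145} (1998), 51--98.

\bibitem{CZ} G. Carita and E. Zappale, \emph{Relaxation for an optimal design problem with linear growth and perimeter penalization}, arXiv:1309.2218.

\bibitem{CKP} M. Carozza, J. Kristensen and A. Passarelli di Napoli, \emph{A trace preserving operator and applications}, J. Math. Anal. Appl. \textbf{501} (2021), 124170.

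\bibitem{FMy} I. Fonseca and J. Mal\'y, \emph{Relaxation of multiple integrals below the growth exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 309--338.

\bibitem{GK} F. Gmeineder and J. Kristensen, \emph{Quasiconvex functionals of $(p,q)$-growth and the partial regularity of relaxed minimizers}, arXiv:2209.01613.

\bibitem{KL} R. V. Kohn and F.-H. Lin, \emph{Partial regularity for optimal design problems involving both bulk and surface energies}, Chinese Ann. Math. Ser. B \textbf{20} (1999), 137--158.

\bibitem{S} P. Soneji, \emph{Relaxation in BV of integrals with superlinear growth}, ESAIM Control Optim. Calc. Var. \textbf{20} (2014), 1078--1122.

\bibitem{Z} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, 1989.

\end{thebibliography}

\end{document}
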